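\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}

\title{On the semiampleness of the moduli part\\ on divisorial valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Floris and Lazi\'c showed that the B-Semiampleness Conjecture in dimension $n-1$ implies that the moduli part of an lc-trivial fibration over an $n$-dimensional base is semiample on every divisor over an Ambro model. We give a short proof of their theorem, in which the Negativity lemma and the blowup of one point replace the analysis of base changes.

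\medskip
\noindent\textbf{Keywords.} Canonical bundle formula, moduli divisor, adjunction.

\noindent\textbf{Mathematics Subject Classification.} 14E30, 14N30.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon(X,\Delta)\to Y$ be an lc-trivial fibration between complex projective varieties; the definitions are in Section~\ref{sec:cbf}. The canonical bundle formula
$$K_X+\Delta\sim_\Q f^*(K_Y+B_Y+M_Y)$$
separates the contribution of the degenerate fibres, the \emph{discriminant} $B_Y$, from a remainder $M_Y$, the \emph{moduli part}. By \cite{Kaw98,Amb04,Kol07,FG14}, there is a birational model of $Y$ on which the moduli part is nef and beyond which it changes only by pullback. Such a model is called an \emph{Ambro model}. Prokhorov and Shokurov \cite[Conjecture 7.13]{PS09} asked for more than nefness.

\paragraph{B-Semiampleness Conjecture in dimension $n$.}
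{\em Suppose that the base $Y$ of an lc-trivial fibration $f\colon(X,\Delta)\to Y$ is an Ambro model of dimension $n$, and that $\Delta$ is effective over the generic point of $Y$. Then $M_Y$ is semiample.}

\bigskip

Floris and Lazi\'c \cite{FL19} found an inductive approach: the conjecture in dimension $n-1$ controls the restrictions of $M_Y$ to divisors. Hu \cite[Theorem 1.5]{Hu20} proved the underlying restriction formula in greater generality, using weak semistable reduction and a theorem on extending finite covers. The conjecture itself was then proved by Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT25} by means of period maps and o-minimal geometry, and a Hodge-theoretic proof without o-minimality is given in \cite{HLS26}. We use no result from these four papers.

\medskip

\noindent{\bf\large The content of the paper.}
Our purpose is to give a short proof of the main result of Floris and Lazi\'c, \cite[Theorem A]{FL19}.

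\begin{thmA}\label{thm:main}
Let $f\colon(X,\Delta)\to Y$ be an lc-trivial fibration whose base is an Ambro model of dimension $n$, with $\Delta$ effective over the generic point of $Y$. Let $\pi\colon Y'\to Y$ be a birational model, let $T$ be a prime divisor on $Y'$, and let $\nu\colon T^\nu\to Y'$ be the morphism from the normalisation of $T$.

If the B-Semiampleness Conjecture holds in dimension $n-1$, then $\nu^*\pi^*M_Y$ is semiample.
\end{thmA}

As in \cite{FL19}, the reason is that the restricted divisor becomes a moduli part after a generically finite pullback. This statement does not involve the conjecture.

\begin{thmA}\label{thm:restriction}
With notation as in Theorem~\ref{thm:main}, there are a generically finite surjective morphism $\theta\colon T'\to T^\nu$ and a klt-trivial fibration $h\colon(S,\Delta_S)\to T'$ with $\Delta_S\geq0$, such that $T'$ is an Ambro model for $h$ and the moduli part of $h$ satisfies
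$$M_h\sim_\Q\theta^*\nu^*\pi^*M_Y.$$
\end{thmA}

Iterating, one obtains the same conclusion in any codimension.

\begin{corA}\label{cor:subvarieties}
Let $f$ be as in Theorem~\ref{thm:main}. If the B-Semiampleness Conjecture holds in dimension $k$, then the pullback of $M_Y$ to the normalisation of any $k$-dimensional subvariety of $Y$ is semiample.
\end{corA}

\medskip

\noindent{\bf\large Sketch of the proof.}
We first arrange that $B_Y$ is a reduced simple normal crossings divisor $\Sigma$ containing $T$, and that $(X,\Delta)$ is dlt with $\Delta\geq(f^*\Sigma)_\red$. A log canonical centre $S$ mapping onto $T$ then gives an lc-trivial fibration $h$ over a finite cover $T'$ of $T$. Up to this point we follow the strategy of \cite{FL19}, which goes back to Fujino and Gongyo \cite{FG14}.

The difficulty is to identify the moduli part of $h$ on all birational models of $T'$. In \cite[Proposition 4.2]{FL19} it is computed on $T'$ up to two correction terms. The seven steps of \cite[Proposition 4.4]{FL19} then modify the whole fibration twice, first to remove these terms and then to reach an Ambro model.

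We show that neither modification is necessary. On an Ambro model of $h$, let $E$ be the discriminant of $h$ minus the boundary obtained by crepant pullback from $\big(T,(\Sigma-T)|_T\big)$. We need $E=0$. The inequality $\Delta\geq(f^*\Sigma)_\red$ and the Negativity lemma show that $E$ is effective and that its support is a union of \emph{entire fibres} over $T'$. So if $E\neq0$, then $E$ is detected by the blowup of a closed point $t\in T$. Now add hyperplane sections through $t$ to $\Sigma$, until $t$ is a stratum. The pair on $X$ stays log canonical, hence so does the pair on $S$. But the blowup of $t$ already has discrepancy $-1$, which leaves no room for $E$.

This argument is Proposition~\ref{pro:restriction}. It needs no control of the critical values of $f$, no semistable reduction, and no further model or cover of $Y$. The proof as a whole has two deep inputs, both also needed in \cite{FL19}: the Minimal Model Program with scaling (Theorem~\ref{thm:mmp}) and the existence of Ambro models (Theorem~\ref{thm:ambro}).

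Several ingredients have been used before. Dlt models like that of Proposition~\ref{pro:model} occur in \cite{FG14,FL19,Hu20}. Hacon and P\u{a}un \cite{HP24} restrict the moduli part to a divisor in an inductive proof of nefness. Testing a fibration against simple normal crossings divisors on its base is the idea behind Property $(*)$ of Ambro, Cascini, Shokurov and Spicer \cite{ACSS21}, who relate such tests to the descent of the discriminant. The same test characterises locally stable families over a smooth base \cite{Kol23}, and these are used to study the moduli part in \cite[Section 6]{BFMT25}. What we add is the direct argument for $E=0$, which treats the finite cover $T'\to T$ and all birational models of $T'$ at once.

\section{Preliminaries}

The ground field is $\C$, and varieties are projective unless we say otherwise. A \emph{divisor over $X$} is a prime divisor on a normal birational model of $X$, identified with its valuation. For a $\Q$-divisor $D$ we write $D_\red$ for the sum of its components, and $D^{=1}$ and $D^{<1}$ for its parts with coefficients equal to $1$ and less than $1$. We abbreviate ``simple normal crossings'' to snc. Everything in this section and the next is standard.

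\subsection{Divisors}

\begin{lem}\label{lem:semiample}
Let $\theta\colon Z\to T$ be a surjective morphism of normal complete varieties and let $L$ be a $\Q$-Cartier $\Q$-divisor on $T$. If $\theta^*L$ is semiample, then so is $L$.
\end{lem}

\begin{proof}
By the Stein factorisation and the projection formula we may assume that $\theta$ is finite, say of degree $d$. Choose $m>0$ such that $mL$ is Cartier and $m\theta^*L$ is basepoint free. Given $t\in T$, a general section of $m\theta^*L$ vanishes nowhere on $\theta^{-1}(t)$. Its norm is a section of $dmL$ which does not vanish at $t$.
\end{proof}

We use both halves of the Negativity lemma \cite[Lemma 3.39]{KM98}.

\begin{lem}\label{lem:negativity}
Let $p\colon Z\to T'$ be a birational morphism of normal varieties, and let $E$ be a $\Q$-Cartier $\Q$-divisor on $Z$ such that $-E$ is $p$-nef and $p_*E\geq0$. Then $E\geq0$, and $\Supp E$ contains every fibre of $p$ which it meets.
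\end{lem}

\subsection{Pairs and adjunction}

In a \emph{pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is a $\Q$-divisor which may have negative coefficients, and $K_X+\Delta$ is $\Q$-Cartier. Discrepancies $a(P,X,\Delta)$ are as in \cite{KM98}; the pair is \emph{log canonical} if they are all $\geq-1$, and \emph{klt} if they are all $>-1$. The boundary of a \emph{dlt} pair is always effective.

Let $(T,\Xi)$ be a pair, let $\sigma\colon Z\to T$ be a generically finite surjective morphism with $Z$ normal, and write $K_Z+\Xi_Z=\sigma^*(K_T+\Xi)$. If a divisor $P$ over $Z$ lies above a divisor $Q$ over $T$ with ramification index $e$, then the Hurwitz formula gives
\begin{equation}\label{eq:hurwitz}
a(P,Z,\Xi_Z)+1=e\,\big(a(Q,T,\Xi)+1\big);
\end{equation}
see the proof of \cite[Proposition 5.20]{KM98}.

For the following facts see \cite[Proposition 3.9.2]{Fuj07} and \cite[Sections 4.1 and 4.2]{Kol13}. Part (c) is the elementary direction of adjunction.

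\begin{pro}\label{pro:dlt}
Let $(X,\Delta)$ be a dlt pair.
\begin{enumerate}
\item[(a)] The log canonical centres of codimension $k$ are exactly the irreducible components of the intersections of $k$ distinct components of $\Delta^{=1}$.
\item[(b)] Each log canonical centre $S$ is normal, and adjunction defines a dlt pair $(S,\Delta_S)$ with $K_S+\Delta_S\sim_\Q(K_X+\Delta)|_S$. Its log canonical centres are those of $(X,\Delta)$ which are strictly contained in $S$.
\item[(c)] Let $G$ be an effective Cartier divisor on $X$ with $S\not\subseteq\Supp G$. If $(X,\Delta+G)$ is log canonical, then so is $(S,\Delta_S+G|_S)$.
\end{enumerate}
\end{pro}

\subsection{Very exceptional divisors}

Let $V\to U$ be a surjective morphism of normal varieties with connected fibres. A divisor $F$ on $V$ is \emph{very exceptional} over $U$ if none of its components dominates $U$, and every prime divisor on $U$ is the image of a prime divisor on $V$ which is not a component of $F$.

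The next statement is \cite[Theorems 3.4 and 3.5]{Bir12}. It is the usual tool for constructing dlt modifications.

\begin{thm}\label{thm:mmp}
Let $V\to U$ be as above, and let $(V,\Gamma)$ be a $\Q$-factorial dlt pair with $K_V+\Gamma\sim_{\Q,U}F-N$, where $F,N\geq0$ have no common components. Assume that either
\begin{enumerate}
\item[(a)] $V\to U$ is birational and $F$ is exceptional over $U$, or
\item[(b)] $N=0$ and $F$ is very exceptional over $U$.
\end{enumerate}
Then a $(K_V+\Gamma)$-MMP over $U$ with scaling of an ample divisor contracts $F$ after finitely many steps.
\end{thm}

\section{Canonical bundle formula}\label{sec:cbf}

\begin{dfn}
Let $(X,\Delta)$ be a pair and let $f\colon X\to Y$ be a surjective morphism with connected fibres onto a normal variety. We call $f$ an \emph{lc-trivial fibration} if:
\begin{enumerate}
\item[(a)] $(X,\Delta)$ is log canonical over the generic point of $Y$,
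\item[(b)] $K_X+\Delta+\frac1r\ddiv\varphi=f^*D$ for some positive integer $r$, some $\varphi\in\C(X)^*$ and some $\Q$-Cartier $\Q$-divisor $D$ on $Y$,
\item[(c)] $(f\circ\mu)_*\OO_V(\lceil-\Delta_V^{<1}\rceil)$ has rank one, where $\mu\colon V\to X$ is a log resolution and $K_V+\Delta_V=\mu^*(K_X+\Delta)$.
\end{enumerate}
It is \emph{klt-trivial} if the pair is moreover klt over the generic point of $Y$.
\end{dfn}

If $\Delta$ is effective over the generic point of $Y$, then (c) is automatic, because $\lceil-\Delta_V^{<1}\rceil$ is effective and $\mu$-exceptional over that point.

For a prime divisor $P$ on $Y$, the log canonical threshold of $f^*P$ over the generic point of $P$ is
\begin{equation}\label{eq:gamma}
\gamma_P=\min_R\frac{a(R,X,\Delta)+1}{\mult_Rf^*P},
\end{equation}
where $R$ runs through the divisors over $X$ which map onto $P$. On any common log resolution of $\Delta$ and $f^{-1}(P)$, some prime divisor attains this minimum. The \emph{discriminant} and the \emph{moduli part} are
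$$B_Y=\sum_P(1-\gamma_P)P\qquad\text{and}\qquad M_Y=D-K_Y-B_Y.$$
We write $B_f$ and $M_f$ when the fibration has to be named.

Given a birational model $\alpha\colon Y'\to Y$, the normalised main component of $X\times_YY'$, with the crepant pullback of $\Delta$, is an lc-trivial fibration over $Y'$ with the same generic fibre. Using $\alpha^*D$ in place of $D$, we obtain divisors $B_{Y'}$ and $M_{Y'}$ which push forward to $B_Y$ and $M_Y$.

\begin{dfn}
The model $Y'$ is an \emph{Ambro model} for $f$ if $K_{Y'}+B_{Y'}$ and $M_{Y'}$ are $\Q$-Cartier, $M_{Y'}$ is nef, and these two divisors pull back to $K_{Y''}+B_{Y''}$ and $M_{Y''}$ on every birational model $Y''\to Y'$.
\end{dfn}

The following is \cite[Theorem 0.2]{Amb04} in the klt-trivial case and \cite[Theorem 3.6]{FG14} in general.

\begin{thm}\label{thm:ambro}
Every lc-trivial fibration has an Ambro model.
\end{thm}

Any model which dominates an Ambro model is again one, so we may take it smooth and projective.

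\begin{rem}\label{rem:invariance}
We record two consequences of \eqref{eq:gamma}.
\begin{enumerate}
\item[(a)] Two lc-trivial fibrations which are crepant birational over $Y$ have the same discriminant and, for the same $D$, the same moduli part on every model of $Y$.
\item[(b)] Let $G$ be a $\Q$-Cartier $\Q$-divisor on $Y$. Replacing $\Delta$ by $\Delta+f^*G$ and $D$ by $D+G$ adds the pullback of $G$ to the discriminant on every model. It changes neither the moduli part nor the Ambro models.
\end{enumerate}
\end{rem}

The next lemma is a form of \cite[Theorem 3.1]{Amb04}; we recall the argument.

\begin{lem}\label{lem:inversion}
Let $f\colon(X,\Delta)\to Y$ be an lc-trivial fibration such that $Y$ is an Ambro model, and let $G$ be a $\Q$-Cartier $\Q$-divisor on $Y$. Then $(X,\Delta+f^*G)$ is log canonical if and only if $(Y,B_Y+G)$ is.
\end{lem}

\begin{proof}
By Remark~\ref{rem:invariance}(b) we may assume that $G=0$. As $Y$ is an Ambro model, $a(P,Y,B_Y)=\gamma_P-1$ for every divisor $P$ over $Y$. So by \eqref{eq:gamma}, the pair $(Y,B_Y)$ is log canonical if and only if $a(R,X,\Delta)\geq-1$ for each divisor $R$ over $X$ which maps onto a divisor over $Y$.

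Every $R$ which does not dominate $Y$ is of this kind. Indeed, its valuation restricts to a discrete valuation of $\C(Y)$ whose residue field has transcendence degree at least $(\dim X-1)-(\dim X-\dim Y)=\dim Y-1$, and such a valuation is divisorial by \cite[Lemma 2.45]{KM98}. If $R$ dominates $Y$, then $a(R,X,\Delta)\geq-1$ by the definition of an lc-trivial fibration.
\end{proof}

\section{Semiampleness on divisorial valuations}

Proposition~\ref{pro:model} constructs a dlt model of the fibration, and Proposition~\ref{pro:restriction} computes the restriction of the moduli part on that model. The results of the introduction then follow.

\begin{pro}\label{pro:model}
Let $f\colon(X,\Delta)\to Y$ be an lc-trivial fibration such that $Y$ is an Ambro model and $\Delta$ is effective over the generic point of $Y$. Let $T$ be a prime divisor on $Y$. Then there are a birational morphism $\alpha\colon Y_1\to Y$ with $Y_1$ smooth and an lc-trivial fibration $\psi\colon(W,\Delta_W)\to Y_1$ such that:
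\begin{enumerate}
\item[(i)] $Y_1$ is an Ambro model for $\psi$, and $M_\psi\sim_\Q\alpha^*M_f$,
\item[(ii)] $B_\psi$ is a reduced snc divisor $\Sigma$ which contains the strict transform of $T$,
\item[(iii)] $(W,\Delta_W)$ is dlt and $\Delta_W\geq(\psi^*\Sigma)_\red$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1.}
Choose a closed subset $C\subsetneq Y$ containing $T$, $\Supp B_f$ and the singular locus of $Y$, such that $\Delta$ is effective over $Y\setminus C$. Let $\alpha\colon Y_1\to Y$ be a resolution which is an isomorphism over $Y\setminus C$ and for which $\Sigma:=\alpha^{-1}(C)$ is a reduced snc divisor. Replace $f$ by its base change to $Y_1$, and write $Y$ for $Y_1$. Then replace $\Delta$ by $\Delta+f^*(\Sigma-B_f)$. By Remark~\ref{rem:invariance}(b), this preserves the moduli part, $Y$ is still an Ambro model, and now $B_f=\Sigma$. The divisor $\Delta$ is still effective over $Y\setminus\Sigma$, and $(X,\Delta)$ is log canonical by Lemma~\ref{lem:inversion}.

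\medskip

\emph{Step 2.}
Let $\mu\colon V\to X$ be a common log resolution of $\Delta$ and $f^*\Sigma$. Put $f_V=f\circ\mu$ and $K_V+\Delta_V=\mu^*(K_X+\Delta)$. Taking the maximum coefficient by coefficient, set
$$\Gamma:=\max\big\{\Delta_V,(f_V^*\Sigma)_\red\big\}\qquad\text{and}\qquad F:=\Gamma-\Delta_V\geq0.$$
The divisor $\Gamma$ has snc support and coefficients in $[0,1]$, so $(V,\Gamma)$ is dlt. Moreover, $K_V+\Gamma\sim_{\Q,Y}F$. Write $F=F'+F''$, where $F''$ collects the components contained in $f_V^{-1}(\Sigma)$.

A component of $F'$ has a negative coefficient in $\Delta_V$. Since $\Delta$ is effective over $Y\setminus\Sigma$, it follows that $F'$ is $\mu$-exceptional.

The divisor $F''$ is very exceptional over $Y$. Indeed, the condition only has to be checked for the components $P$ of $\Sigma$. For these $\gamma_P=0$, so some prime divisor on $V$ with image $P$ has coefficient $1$ in $\Delta_V$, and it does not occur in $F$.

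\medskip

\emph{Step 3.}
For $c\gg0$ the divisor $N:=cf_V^*\Sigma-F''$ is effective and has no component in common with $F'$, and $K_V+\Gamma\sim_{\Q,X}F'-N$. By Theorem~\ref{thm:mmp}(a), finitely many steps of a $(K_V+\Gamma)$-MMP over $X$ contract $F'$. These steps are $F$-negative, so they contract no divisor outside $\Supp F$. Thus the transform of $F$, which is now that of $F''$, is very exceptional over $Y$. By Theorem~\ref{thm:mmp}(b), a further MMP over $Y$ contracts it.

Let $\rho\colon V\dashrightarrow W$ be the composite birational contraction, let $\psi\colon W\to Y$ be the induced morphism, and put $\Delta_W:=\rho_*\Gamma$. Then (iii) holds by the definition of $\Gamma$. As $\rho_*F=0$, we also have $\Delta_W=\rho_*\Delta_V$. Pushing forward the identity $K_V+\Delta_V+\frac1r\ddiv\varphi=f_V^*D$ therefore gives
$$\textstyle K_W+\Delta_W+\frac1r\ddiv\varphi=\psi^*D.$$
So $\psi$ is an lc-trivial fibration, and the two identities show that $(W,\Delta_W)$ and $(V,\Delta_V)$ are crepant birational over $Y$. Now (i) and (ii) follow from Step 1 and Remark~\ref{rem:invariance}(a).
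\end{proof}

\begin{pro}\label{pro:restriction}
Let $f\colon(X,\Delta)\to Y$ be an lc-trivial fibration. Assume that $Y$ is a smooth Ambro model, that $\Sigma:=B_f$ is a reduced snc divisor, and that $(X,\Delta)$ is dlt with $\Delta\geq(f^*\Sigma)_\red$. Let $T$ be a component of $\Sigma$, let $S$ be any log canonical centre of $(X,\Delta)$ with $f(S)=T$, and let
$$g=f|_S\colon S\overset{h}{\longrightarrow}T'\overset{\tau}{\longrightarrow}T$$
be the Stein factorisation. Then $h\colon(S,\Delta_S)\to T'$ is an lc-trivial fibration, $T'$ is an Ambro model for $h$, and $M_h\sim_\Q\tau^*(M_f|_T)$.
\end{pro}

\begin{proof}
\emph{Step 1.}
Put $\Xi:=(\Sigma-T)|_T$ and fix a $\Q$-divisor $L\sim_\Q M_f|_T$. By Proposition~\ref{pro:dlt}(b), the pair $(S,\Delta_S)$ is dlt and
$$K_S+\Delta_S\sim_\Q g^*(K_T+\Xi+L),$$
so $h$ is an lc-trivial fibration. By Theorem~\ref{thm:ambro} it has a smooth Ambro model $p\colon Z\to T'$, with discriminant $B_Z$ and moduli part $M_Z$. Put $\sigma:=\tau\circ p$, write $K_Z+\Xi_Z=\sigma^*(K_T+\Xi)$, and set
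$$E:=B_Z-\Xi_Z.$$
Then
\begin{equation}\label{eq:E}
K_Z+B_Z=\sigma^*(K_T+\Xi)+E\qquad\text{and}\qquad M_Z=\sigma^*L-E.
\end{equation}

It suffices to prove that $E=0$. Indeed, then $K+B$ and $M$ are the pullbacks of $K_T+\Xi$ and of the nef divisor $L$ on $Z$ and on every model above $Z$. By pushing forward, the same holds on every birational model of $T'$, including $T'$ itself, which is the assertion.

\medskip

\emph{Step 2.}
We show that $E$ is effective and that its support is a union of fibres of $p$. First,
\begin{equation}\label{eq:boundary}
\Delta_S\geq(g^*\Xi)_\red.
\end{equation}
To see this, let $R$ be a component of $g^*\Xi$. It lies in a component of $f^*(\Sigma-T)$, which has coefficient $1$ in $\Delta$ and does not contain $S$. By Proposition~\ref{pro:dlt}(a) and (b), $R$ is a log canonical centre of $(X,\Delta)$ and hence of $(S,\Delta_S)$. Thus $\mult_R\Delta_S=1$, and \eqref{eq:boundary} follows as $\Delta_S\geq0$.

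Now let $P$ be a prime divisor on $T'$. Let $e$ be the ramification index of $\tau$ along $P$, and let $\xi\in\{0,1\}$ be the coefficient of $\tau(P)$ in $\Xi$. Choose a prime divisor $R$ on $S$ with $h(R)=P$. Then $\mult_R\Delta_S\geq\xi$ by \eqref{eq:boundary}, so \eqref{eq:gamma}, applied to $h$, gives $\gamma_P\leq1-\xi$. Together with \eqref{eq:hurwitz} this yields
$$\mult_Pp_*B_Z=1-\gamma_P\geq\xi\geq1-e(1-\xi)=\mult_Pp_*\Xi_Z.$$
Hence $p_*E\geq0$. Since $M_Z$ is nef, $-E$ is $p$-nef by \eqref{eq:E}, and Lemma~\ref{lem:negativity} gives the claim.

\medskip

\emph{Step 3.}
Suppose that $E\neq0$. By Step 2 there is a closed point $t'\in T'$ with
\begin{equation}\label{eq:fibre}
p^{-1}(t')\subseteq\Supp E.
\end{equation}
Put $t:=\tau(t')$ and $n:=\dim Y$, and let $k$ be the number of components of $\Sigma$ through $t$. Let $H$ be the sum of $n-k$ general hyperplane sections of $Y$ through $t$, and put $H_T:=H|_T$. The divisor $\Sigma+H$ is reduced and snc: away from $t$ by Bertini's theorem, and at $t$ because the sections have general tangent spaces there.

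Thus $(X,\Delta+f^*H)$ is log canonical by Lemma~\ref{lem:inversion}, and so is $(S,\Delta_S+g^*H_T)$ by Proposition~\ref{pro:dlt}(c). Applying Lemma~\ref{lem:inversion} to the base change of $h$ to $Z$, we conclude that
\begin{equation}\label{eq:lc}
(Z,B_Z+\sigma^*H_T)\ \text{is log canonical.}
\end{equation}

Let $T_1\to T$ be the blowup of $t$, with exceptional divisor $Q$; if $T$ is a curve, then $T_1=T$ and $Q=t$. Exactly $n-1=\dim T$ components of the reduced snc divisor $\Xi+H_T$ pass through $t$, so
$$a(Q,T,\Xi+H_T)=-1.$$
Let $T_1'$ be the normalisation of $T_1$ in $\C(T')$. It is finite over $T_1$ and maps birationally onto $T'$. The preimage of $Q$ in $T_1'$ has pure codimension one, and it is the disjoint union of the fibres of $T_1'\to T'$ over the finitely many points of $\tau^{-1}(t)$. Hence there is a prime divisor $P$ on $T_1'$ which maps onto $Q$ and whose image in $T'$ is $t'$.

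By \eqref{eq:hurwitz} we have $a(P,Z,\Xi_Z+\sigma^*H_T)=-1$. By \eqref{eq:fibre}, the centre of $P$ on $Z$ lies in the support of the effective divisor $E$, so $\mult_PE>0$. Therefore
$$a(P,Z,B_Z+\sigma^*H_T)=-1-\mult_PE<-1,$$
which contradicts \eqref{eq:lc}. Thus $E=0$.
\end{proof}

\begin{rem}
Since $E=0$, the inequalities in the last display of Step 2 are equalities. So $B_h=(\tau^*\Xi)_\red$, and $\tau$ is unramified in codimension one over $T\setminus\Xi$. Applied to the dlt model constructed in the proof of \cite[Proposition 4.2]{FL19}, this shows that both correction terms in that proposition are always zero.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
If $Y'$ is only proper, we replace it by a projective model which dominates it, and $T$ by its strict transform. Since $Y'$ is an Ambro model with $M_{Y'}=\pi^*M_Y$, we may then assume that $Y'=Y$.

Take $\alpha\colon Y_1\to Y$ and $\psi\colon(W,\Delta_W)\to Y_1$ from Proposition~\ref{pro:model}, and let $\widetilde T\subseteq Y_1$ be the strict transform of $T$. It is smooth, so it maps birationally onto $T^\nu$. A component of $\psi^*\widetilde T$ with image $\widetilde T$ is a log canonical centre of $(W,\Delta_W)$. We may therefore choose $S$ minimal among the log canonical centres with image $\widetilde T$.

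Proposition~\ref{pro:restriction}, applied to $\psi$, gives an lc-trivial fibration $h\colon(S,\Delta_S)\to T'$ with $\Delta_S\geq0$ and a finite surjective morphism $\tau\colon T'\to\widetilde T$, such that $T'$ is an Ambro model for $h$ and
$$M_h\sim_\Q\tau^*\big((\alpha^*M_Y)|_{\widetilde T}\big)\sim_\Q\theta^*\nu^*M_Y.$$
Here $\theta$ is the composite $T'\to\widetilde T\to T^\nu$. By Proposition~\ref{pro:dlt}(b) and the minimality of $S$, no log canonical centre of $(S,\Delta_S)$ dominates $T'$, so $h$ is klt-trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fibration $h$ of Theorem~\ref{thm:restriction} has an effective boundary, and its base is an Ambro model of dimension $n-1$. By hypothesis, $M_h\sim_\Q\theta^*\nu^*\pi^*M_Y$ is semiample. Hence $\nu^*\pi^*M_Y$ is semiample by Lemma~\ref{lem:semiample}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subvarieties}]
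Let $V\subseteq Y$ be a subvariety of dimension $k$. We use induction on $\dim Y-k$, the case $V=Y$ being the hypothesis. Otherwise, apply Theorem~\ref{thm:restriction} to a prime divisor $T\supseteq V$ on $Y$, and choose a $k$-dimensional subvariety $V'\subseteq T'$ which maps onto $V$. By induction, the pullback of $M_h$ to the normalisation of $V'$ is semiample. We conclude by Lemma~\ref{lem:semiample}, applied to the morphism between the normalisations of $V'$ and $V$.
\end{proof}

\end{document}
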